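\documentclass{amsart}
\usepackage[textwidth=144mm,textheight=214mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Dl}{\mathcal{D}_{2}(G,\lambda)}
\newcommand{\Dr}{\mathcal{D}_{2}(G,\rho)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Asymmetry of \(\ell^{2}\)-cohomology via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 20J06; Secondary 37A40, 43A07}
\keywords{Dirichlet spaces, amenable groups, FC-groups, Baire category, nonsingular Bernoulli shifts}

\begin{document}

\begin{abstract}
Avraham-Re'em and Kosloff proved that the left and right \(\ell^{2}\)-Dirichlet spaces of a countable amenable group are equal exactly when all of its conjugacy classes are finite. We give a short proof that uses only a F{\o}lner sequence, Fatou's lemma and Baire's theorem.

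The same argument gives a bounded function whose left cocycle grows as slowly as we please, and whose right differences fail to be square summable at every element with an infinite conjugacy class. A sharper form of their theorem on asymmetric Bernoulli shifts follows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

By a theorem of Guichardet~\cite[Thm.~1]{Gui}, a countably infinite amenable group has nonzero first cohomology with coefficients in its regular representation. His proof exhibits no cocycle. If the cohomology vanished, the open mapping theorem would give a norm inequality, and almost invariant vectors violate that inequality. We show that an equally soft argument distinguishes left cocycles from right cocycles.

\smallskip

Throughout, \(G\) is a countably infinite group. For \(\xi\in\mathbb{R}^{G}\) and \(g,h\in G\) put
\[\lambda(g)\xi(h)=\xi(g^{-1}h),\qquad\rho(g)\xi(h)=\xi(hg),\]
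and write \(\norm{\xi}_{2}\in[0,\infty]\) for the \(\ell^{2}\)-norm. The {\bf left} and {\bf right \(\ell^{2}\)-Dirichlet spaces} are
\begin{align*}
\Dl&=\{\xi\in\mathbb{R}^{G}:\norm{\lambda(g)\xi-\xi}_{2}<\infty\text{ for all }g\in G\},\\
\Dr&=\{\xi\in\mathbb{R}^{G}:\norm{\rho(g)\xi-\xi}_{2}<\infty\text{ for all }g\in G\}.
\end{align*}
Following~\cite{AK}, a function lying in just one of them is an {\bf asymmetric \(\ell^{2}\)-cocycle}. An {\bf FC-group} is a group whose conjugacy classes are all finite.

\smallskip

As recounted in~\cite{AK}, the problem of deciding when the two spaces differ comes from MathOverflow, where M.~Kapovich gave the infinite dihedral group as a first amenable example. Avraham-Re'em and Kosloff solved it for all amenable groups \cite[Thm.~1.2]{AK}, and our aim is a simpler proof of their result.

\begin{thm}[Avraham-Re'em--Kosloff]\label{thm:main}
If \(G\) is amenable, then
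\[\Dl=\Dr\iff G\text{ is an FC-group}.\]
\end{thm}

For finite groups both sides hold trivially. The theorem has an older counterpart, due to Paterson~\cite{Pat} (see also~\cite{Mil}): a discrete amenable group is FC exactly when each of its left invariant means is right invariant.

\smallskip

The work lies in producing an asymmetric cocycle from an element \(s\) with an infinite conjugacy class. The proof in \cite[\S2.3]{AK}, the only earlier one known to us, has three stages. It first builds a \emph{left scheme}, a F{\o}lner sequence with summable boundary ratios in which each set is disjoint from its right translate by \(s\). It then repositions the sets inductively, avoiding finitely many cosets of the centralizer of \(s\) at each step, so that all the sets and all their translates become mutually disjoint. Finally it sums the normalized indicators, and uses the disjointness to estimate the left and right differences of the sum.

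\smallskip

From these stages we keep one observation, made in the proof of \cite[Prop.~2.6]{AK}: the sets \(Fh\) and \(Fhs\) are disjoint when \(hsh^{-1}\notin F^{-1}F\). Applied to F{\o}lner sets, it shows that the seminorm \(\norm{\rho(s)\xi-\xi}_{2}\) is unbounded on the unit ball of a Banach space of left cocycles. By Baire's theorem it must then be infinite somewhere. Any F{\o}lner sequence will do, no two of its sets are ever compared, and no series has to be formed or estimated. The strategy is Guichardet's, and the category step, which we write out, is the classical one of Banach--Steinhaus~\cite{BS}.

\smallskip

The argument also treats all elements \(s\) at once, and it controls growth. Call \(w:G\to[1,\infty)\) a {\bf weight} if \(\{g:w(g)\leq t\}\) is finite for every \(t\). For example, enumerate \(G=\{g_{1},g_{2},\dotsc\}\) and let \(w(g_{j})=j\).

\begin{thm}\label{thm:slow}
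Let \(G\) be amenable and let \(w\) be a weight. There is \(\xi:G\to[-1,1]\) such that \(\norm{\lambda(g)\xi-\xi}_{2}\leq w(g)\) for all \(g\in G\), while for all \(s\in G\),
\[\rho(s)\xi-\xi\in\ell^{2}(G)\iff s\text{ has a finite conjugacy class}.\]
\end{thm}

Nontrivial left cocycles of arbitrarily slow growth, with no requirement on right translates, were constructed by Vaes--Wahl~\cite[Prop.~6.8]{VW}.

\subsection{Asymmetric Bernoulli schemes}

A function \(p:G\to(0,1)\) defines the product measure \(\mu_{p}=\bigotimes_{h\in G}(p(h),1-p(h))\) on \(\{0,1\}^{G}\). The {\bf left} and {\bf right shifts} are the restrictions of \(\lambda\) and \(\rho\) to \(\{0,1\}^{G}\). A shift is {\bf nonsingular} if it carries \(\mu_{p}\) to an equivalent measure, and {\bf singular} if it carries \(\mu_{p}\) to a mutually singular one. Taking a logarithmic weight in Theorem~\ref{thm:slow} gives the following.

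\begin{thm}\label{thm:bern}
If \(G\) is amenable, there is \(p:G\to[1/3,2/3]\) such that the left shift action on \((\{0,1\}^{G},\mu_{p})\) is nonsingular, conservative and weakly mixing, and the right shift by every element with an infinite conjugacy class is singular.
\end{thm}

This contains \cite[Thm.~1.4]{AK}, where singularity is obtained for one such element by means of a refined, \emph{recurrent}, left scheme.

\subsection*{Organization}

Section~\ref{sct:main} proves both implications of Theorem~\ref{thm:main}. The next two sections are supplements: Section~\ref{sct:bern} passes to Bernoulli shifts, and Section~\ref{sct:explicit} replaces Baire's theorem by a formula. The three theorems are read off in Section~\ref{sct:assembly}.

\section{Baire category and asymmetric \texorpdfstring{\(\ell^{2}\)}{l2}-cocycles}\label{sct:main}

\subsection{FC-groups}

For the easy implication we argue as in \cite[Prop.~2.3]{AK}.

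\begin{prop}\label{prop:finite}
If \(s\in G\) has a finite conjugacy class, then \(\rho(s)\xi-\xi\in\ell^{2}(G)\) for every \(\xi\in\Dl\). Consequently, \(\Dl=\Dr\) when \(G\) is an FC-group.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let \(C\) be the conjugacy class of \(s\). Since \(hs=ch\) with \(c=hsh^{-1}\in C\),
\[\sum_{h\in G}|\xi(hs)-\xi(h)|^{2}\leq\sum_{c\in C}\sum_{h\in G}|\xi(ch)-\xi(h)|^{2}<\infty.\]
So \(\Dl\subseteq\Dr\) in an FC-group. The substitution \(h\mapsto h^{-1}\) exchanges the two spaces, which gives the opposite inclusion.
\end{proof}

\subsection{Generic asymmetry}

We use amenability in F{\o}lner's form~\cite{Fol}: there are nonempty finite sets \(F_{n}\subset G\) with \(|gF_{n}\triangle F_{n}|/|F_{n}|\to0\) for every \(g\in G\). Each element of the infinite group \(G\) then lies in \(F_{n}F_{n}^{-1}\) for all large \(n\), so \(|F_{n}|\to\infty\).

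\smallskip

Fix any weight \(w\), and let \(X_{w}\subseteq\Dl\) be the space of all \(\xi\in\mathbb{R}^{G}\) with
\[\norm{\xi}_{w}:=\norm{\xi}_{\infty}+\sup_{g\in G}\frac{\norm{\lambda(g)\xi-\xi}_{2}}{w(g)}<\infty.\]
This is a Banach space: a Cauchy sequence \((\xi_{n})\) has a uniform limit \(\xi\), and Fatou's lemma gives \(\norm{\xi-\xi_{n}}_{w}\leq\sup_{m\geq n}\norm{\xi_{m}-\xi_{n}}_{w}\to0\).

\begin{prop}\label{prop:infinite}
Let \(G\) be amenable and let \(s\in G\) have an infinite conjugacy class. Then \(\{\xi\in X_{w}:\rho(s)\xi-\xi\in\ell^{2}(G)\}\) is meager in \(X_{w}\). Consequently, \(\Dl\not\subseteq\Dr\).
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Write \(T\xi=\rho(s)\xi-\xi\). For each \(n\), pick a conjugate \(h_{n}sh_{n}^{-1}\) outside the finite set \(F_{n}^{-1}F_{n}\), so that \(F_{n}h_{n}s\cap F_{n}h_{n}=\emptyset\). The functions \(u_{n}=|F_{n}|^{-1/2}\,\mathbf{1}_{F_{n}h_{n}}\) satisfy
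\begin{equation}\label{eq:test}
\norm{Tu_{n}}_{2}=\sqrt{2}\qquad\text{and}\qquad\norm{u_{n}}_{w}\to0.
\end{equation}
The equality holds because \(u_{n}\) and \(\rho(s)u_{n}\) are unit vectors with disjoint supports. For the limit, note that \(\norm{u_{n}}_{\infty}=|F_{n}|^{-1/2}\to0\), and that for every \(t\geq1\) the quotient
\[\frac{\norm{\lambda(g)u_{n}-u_{n}}_{2}}{w(g)}=\frac{1}{w(g)}\Big(\frac{|gF_{n}\triangle F_{n}|}{|F_{n}|}\Big)^{1/2}\]
tends to \(0\) on the finite set \(\{w\leq t\}\) and is at most \(2/t\) outside it.

The set in the statement is the union of the sets \(A_{N}=\{\xi\in X_{w}:\norm{T\xi}_{2}\leq N\}\) for \(N=1,2,\dotsc\), and these are closed by Fatou's lemma. If \(\xi\in A_{N}\), then by \eqref{eq:test},
\[\xi+2Nu_{n}\to\xi\text{ in }X_{w},\qquad\text{while}\qquad\norm{T(\xi+2Nu_{n})}_{2}\geq2\sqrt{2}N-N>N.\]
So each \(A_{N}\) has empty interior, and their union is meager. By Baire's theorem some \(\xi\in X_{w}\) lies outside it, and this \(\xi\) belongs to \(\Dl\setminus\Dr\).
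\end{proof}

\begin{rem}
Both proofs work for \(\ell^{q}\)-Dirichlet spaces with \(1\leq q<\infty\). One normalizes \(u_{n}\) in \(\ell^{q}(G)\), and \(\sqrt{2}\) becomes \(2^{1/q}\).
\end{rem}

\section{Logarithmic weights and asymmetric Bernoulli constructions}\label{sct:bern}

A nonsingular action is {\bf conservative} if no set of positive measure has pairwise disjoint translates. It is {\bf weakly mixing} if its product with each ergodic probability preserving action is ergodic. We pass from cocycles to dynamics as in \cite[\S3]{AK}, through the following three published results. In them, \(p\) and \(p'\) are functions \(G\to[1/3,2/3]\).
\begin{enumerate}
\item[(a)] (Kakutani~\cite{Kak}.) The measures \(\mu_{p}\) and \(\mu_{p'}\) are equivalent if \(p-p'\in\ell^{2}(G)\), and mutually singular otherwise.
\item[(b)] (Vaes--Wahl~\cite[Prop.~4.1]{VW}.) Let \(p\in\Dl\) and let \(\Gamma\) be a subgroup of \(G\). If \(\sum_{g\in\Gamma}\exp(-16\norm{\lambda(g)p-p}_{2}^{2})=\infty\), then the left shift action of \(\Gamma\) is conservative for \(\mu_{p}\).
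\item[(c)] (Danilenko~\cite[Thm.~0.2]{Dan}.) If \(G\) is amenable and its left shift action is nonsingular and conservative for \(\mu_{p}\), then this action is weakly mixing.
\end{enumerate}

\begin{prop}\label{prop:bern}
Let \(G=\{g_{1},g_{2},\dotsc\}\) be amenable. Suppose that \(\xi:G\to[-1,1]\) satisfies \(\norm{\lambda(g_{j})\xi-\xi}_{2}^{2}\leq\log(j+2)\) for all \(j\), and put \(p=1/2+\xi/6\). Then the left shift action is nonsingular, conservative and weakly mixing for \(\mu_{p}\), and the right shift by \(s\) is singular whenever \(\rho(s)\xi-\xi\notin\ell^{2}(G)\).
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:bern}]
The left and right shifts by \(g\) carry \(\mu_{p}\) to \(\mu_{\lambda(g)p}\) and \(\mu_{\rho(g)p}\), so (a) gives the assertions on nonsingularity and singularity. The other two follow from (b) and (c), because
\[\sum_{j\geq1}\exp\big(-16\norm{\lambda(g_{j})p-p}_{2}^{2}\big)\geq\sum_{j\geq1}(j+2)^{-4/9}=\infty.\qedhere\]
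\end{proof}

\begin{rem}
If \(s\) has infinite order, enumerate \(G\) so that \(g_{2k}=s^{k}\) for \(k\geq1\). The last series diverges along even \(j\), so by (b) the left shift action of \(\langle s\rangle\) is conservative too. This recovers \cite[Rem.~1.5]{AK}.
\end{rem}

\section{An explicit realization}\label{sct:explicit}

The method of~\cite{AK} gives a formula for an asymmetric cocycle, as a sum of normalized indicators. Such a formula can also be had from \eqref{eq:test}. Different sets may overlap in any way, provided that their sizes grow geometrically. Nothing else in the paper depends on this section.

\begin{prop}\label{prop:explicit}
In the proof of Proposition~\ref{prop:infinite}, pass to a subsequence with \(\norm{u_{n}}_{w}\leq2^{-n}\) and \(|F_{n+1}|\geq16|F_{n}|\). Then \(\xi=\sum_{n\geq1}u_{n}\) lies in \(X_{w}\), and \(\rho(s)\xi-\xi\notin\ell^{2}(G)\).
\end{prop}

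\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
The series converges in \(X_{w}\), hence pointwise, so it can be paired term by term with the finitely supported function \(u_{n}\). Its terms are nonnegative, so \(\langle\xi,u_{n}\rangle\geq1\). Moreover \(\langle\rho(s)u_{n},u_{n}\rangle=0\), and for \(m\neq n\),
\[\langle\rho(s)u_{m},u_{n}\rangle\leq\frac{\min\{|F_{m}|,|F_{n}|\}}{\sqrt{|F_{m}||F_{n}|}}\leq4^{-|m-n|}.\]
Hence \(\langle\xi-\rho(s)\xi,u_{n}\rangle\geq1-2\sum_{k\geq1}4^{-k}=1/3\) for all \(n\). But the unit vectors \(u_{n}\) tend to \(0\) uniformly, and therefore weakly in \(\ell^{2}(G)\). So \(\xi-\rho(s)\xi\notin\ell^{2}(G)\).
\end{proof}

\section{Assembly of the proofs}\label{sct:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two spaces are equal by Proposition~\ref{prop:finite} when all conjugacy classes are finite, and they differ by Proposition~\ref{prop:infinite} when some class is infinite.
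\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Proposition~\ref{prop:infinite} gives a meager subset of \(X_{w}\) for each of the countably many \(s\) with an infinite conjugacy class. By Baire's theorem some \(\xi\in X_{w}\) avoids them all, and after rescaling we have \(\norm{\xi}_{w}\leq1\). The remaining elements \(s\) are covered by Proposition~\ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bern}]
Enumerate \(G=\{g_{1},g_{2},\dotsc\}\), take \(\xi\) from Theorem~\ref{thm:slow} for the weight \(w(g_{j})=\sqrt{\log(j+2)}\), and apply Proposition~\ref{prop:bern}.
\end{proof}

\end{document}
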